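\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsthm,amsmath,enumerate,times}

\def\abar{\overline{a}}
\def\dbar{\overline{d}}
\def\tp{{\rm tp}}
\def\pcl{{\rm pcl}}
\def\bp{\noindent{\bf Proof.}\quad}
\def\ep#1{\hfill$\Box_{\ref{#1}}$\par\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Building many atomic models in $\aleph_1$ without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Counting the models of a complete sentence of $L_{\omega_1,\omega}$ amounts
to counting the atomic models of a complete, countable first order theory;
see Chapter~6 of \cite{Baldwin}. In the latter setting, Baldwin, Laskowski
and Shelah \cite{BLS} introduced pseudo-minimal types as a substitute for
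strongly minimal sets. They proved that when these types fail to be dense,
there are $2^{\aleph_1}$ non-isomorphic full atomic models of size $\aleph_1$.
We give an elementary proof of this result, Theorem~\ref{big} below.

The argument of \cite{BLS} forces a model indexed by a specially prepared
linear order, and then returns to $V$ by iterating ultrapowers of a model of
set theory. The same authors later obtained $2^{\aleph_1}$ models from the
weaker hypothesis that the class is not ranked \cite{rank}, again by forcing.
(We do not reprove that extension.) Here each model is the union of an
$\omega_1$-chain of countable models of the theory, and each successor step is
a back-and-forth construction. From set theory we need only that $\omega_1$
contains $\aleph_1$ disjoint stationary sets.

Section~\ref{closure} recalls pseudo-algebraic closure and states the theorem.
Section~\ref{invariant} defines the critical elements over a submodel and
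gives a finitary criterion for there to be none. Section~\ref{step} shows
that, when extending a countable model, we may either add a critical element
over it or satisfy this criterion, without disturbing earlier decisions.
Section~\ref{final} iterates this to prove the theorem. No result of
\cite{BLS} or \cite{rank} is assumed.

\section{Pseudo-algebraic closure}\label{closure}

We fix a complete theory $T$, in a countable language, that has an atomic
model. From now on {\em model} means atomic model of $T$. Elementary submodels
of models and unions of elementary chains of models are again models. We write
$AB$ for $A\cup B$ and $Ab$ for $A\cup\{b\}$. The following classical fact
\cite{Vaught} will be used constantly.

\begin{Fact}\label{Vaught}
Let $M,N$ be models and $f$ an elementary map from a finite subset of $M$ into
$N$. Then $f$ extends to a finite elementary map whose domain and range
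contain any prescribed finite subsets of $M$ and $N$, respectively. If $M$ is
countable, $f$ extends to an elementary embedding of $M$ into $N$, which can
be taken onto if $N$ is countable too.
\end{Fact}

The definitions and the two lemmas of this section come from \cite{BLS}. We
include the short proofs.

\begin{Definition}
Let $\abar$ be a tuple from a model $N$, and choose a countable
$M_0\preceq N$ containing it. A formula $\phi(v,\abar)$ is {\em
pseudo-algebraic} if it gains no solutions in any countable model
$M_1\succeq M_0$. For $A\subseteq N$, $\pcl(A)$ is the set of elements of $N$
that satisfy a pseudo-algebraic formula with parameters in $A$.
\end{Definition}

By Fact~\ref{Vaught}, pseudo-algebraicity depends only on $\phi$ and
$\tp(\abar)$. So the relation $b\in\pcl(A)$ and its negation are preserved by
elementary maps, and we need not mention the ambient model.

\begin{Lemma}\label{pcl}
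Let $\abar$ be a finite tuple from a model $N$.
\begin{enumerate}
\item $\pcl(\abar)$ is the intersection of all $M\preceq N$ that contain
$\abar$.
\item If $\phi(v,\abar)$ is not pseudo-algebraic, it has a solution in
$N\setminus\pcl(\abar)$.
\end{enumerate}
\end{Lemma}

\bp Suppose $\abar\subseteq M\preceq N$ and $b\in N\setminus M$. A countable
$M_0\preceq M$ containing $\abar$ and a countable $M_1\preceq N$ containing
$M_0b$ show that $b\notin\pcl(\abar)$. This is one inclusion of (1).

Next, let $M_0\preceq M_1$ and $b'\in\phi(M_1,\abar)\setminus M_0$ witness
that $\phi(v,\abar)$ is not pseudo-algebraic. Take an elementary embedding
$f:M_1\to N$ fixing $\abar$. Then $f(b')\notin f(M_0)$, which gives (2).
Finally, if $b\notin\pcl(\abar)$, apply this to a formula isolating
$\tp(b/\abar)$, choosing $f$ with $f(b')=b$. Then $f(M_0)$ contains $\abar$
and omits $b$. \ep{pcl}

Since $\pcl$ has finite character, it follows that
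$A\subseteq\pcl(A)=\pcl(\pcl(A))$ for every $A$, and that every $M\preceq N$
is {\em closed}, i.e., $\pcl(M)=M$.

\begin{Definition}
Let $N$ be a model.
\begin{itemize}
\item A complete formula $\phi(v,\abar)$ is {\em pseudo-minimal} if it is not
pseudo-algebraic and, whenever $A\supseteq\abar$ is finite,
$b\in\phi(N,\abar)$ and $e\in\pcl(Ab)\setminus\pcl(A)$, we have
$b\in\pcl(Ae)$.
\item {\em The pseudo-minimal types are dense} if each non-pseudo-algebraic
$\phi(v,\abar)$ is implied by a pseudo-minimal $\psi(v,\abar^*)$ with
$\abar\subseteq\abar^*\subseteq N$. By Fact~\ref{Vaught}, this does not depend
on $N$.
\item $N$ is {\em full} if each non-pseudo-algebraic $\phi(v,\abar)$ over $N$
has $|N|$ solutions in $N$.
\end{itemize}
\end{Definition}

The failure of density is used only through the next lemma.

\begin{Lemma}\label{failure}
Suppose the pseudo-minimal types are not dense. Then every model $N$ contains
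a finite set $D$ and an element $x\notin\pcl(D)$ with the following property.
If $C\supseteq D$ is finite, $x\notin\pcl(C)$ and $Cx\subseteq K\preceq N$,
then there are a finite $A$ with $C\subseteq A\subseteq K$ and an $e\in K$
such that
$$e\in\pcl(Ax)\setminus\pcl(A)\qquad\hbox{and}\qquad x\notin\pcl(Ae).$$
\end{Lemma}

\bp Let $\delta(v,\dbar)$ witness the failure of density, let $D$ be the set
of entries of $\dbar$, and by Lemma~\ref{pcl}(2) choose
$x\in\delta(N,\dbar)\setminus\pcl(D)$. Given $C$ and $K$, a formula isolating
$\tp(x/C)$ implies $\delta$ and is not pseudo-algebraic. As it is not
pseudo-minimal, the displayed relations hold of some $A'\supseteq C$, $e'$ and
$x'$ in $N$ with $\tp(x'/C)=\tp(x/C)$. Extend the map that fixes $C$ and sends
$x'$ to $x$ to an elementary map of $A'e'x'$ into $K$, and let $A,e$ be the
images of $A',e'$. \ep{failure}

\begin{Theorem}[Baldwin, Laskowski and Shelah]\label{big}
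Suppose $T$ is a complete, countable first order theory that has an atomic
model and whose pseudo-minimal types are not dense. Then $T$ has
$2^{\aleph_1}$ pairwise non-isomorphic full atomic models of size $\aleph_1$.
\end{Theorem}

\section{An invariant for models of power $\aleph_1$}\label{invariant}

The pattern for our coding is the classical construction of many
$\aleph_1$-like dense linear orders (see \cite{Marker}), in which one records
the initial segments whose complement has a least element. The following
notion will play the part of such a least element.

\begin{Definition}\label{critical}
Let $M\preceq N$. An element $y\in N\setminus M$ is {\em critical over $M$} if
\begin{enumerate}[(i)]
\item $y\in\pcl(Me)$ for every $e\in\pcl(My)\setminus M$; and
\item for every finite $C\subseteq M$ there are a finite $A$ with
$C\subseteq A\subseteq M$ and an $e\in M$ such that
$e\in\pcl(Ay)\setminus\pcl(A)$.
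\end{enumerate}
\end{Definition}

This property is unaffected by passing to an elementary extension of $N$,
since $N$ is closed there. Clause (i) is called `$y$ catches $M$' in
\cite{BLS}. Clause (ii) is a variant of `unbounded reach' from that paper, and
is close to the $d/a$-chains of \cite{rank}. The idea of coding by such a pair
of properties is due to \cite{BLS}. In this section we show how a finite
configuration can certify that an element is {\em not} critical.

\subsection{Flags}

Flags are a version of the forcing conditions of \cite{BLS} and the striated
types of \cite{LS}. Lemmas~\ref{base} and~\ref{add} adapt, respectively, a
chain argument and the Henkin and level constraints of \cite{BLS}.

\begin{Definition}
A {\em flag} in a model $N$ is a sequence $X=(X_0,\dots,X_k)$, $k\ge1$, of
finite subsets of $N$ such that, for $1\le i\le k$, $X_i$ is non-empty and
$$y\notin\pcl(X_{<i})\quad\hbox{and}\quad X_i\subseteq\pcl(X_{<i}\,y)
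\qquad\hbox{for all $y\in X_i$.}$$
Here $X_{<i}=\bigcup_{j<i}X_j$, and $X_{\le i}$ is defined similarly. The
$X_i$ are the {\em blocks}, $X_0$ is the {\em base}, and $\bigcup X$ is the
union of the blocks. A flag $Y$ {\em extends} $X$ if there are
$0=j_0<j_1<\dots<j_k$ with $X_i\subseteq Y_{j_i}$ for all $i$. The extension
is {\em anchored} if $j_1=1$.
\end{Definition}

The blocks of a flag are pairwise disjoint. Elementary maps carry flags to
flags, and merging a proper initial run of blocks into the base leaves a flag.
Note also that for $i\ge1$:
\begin{equation}\tag{$*$}
\hbox{if $B\supseteq X_{<i}$, then $\pcl(B)$ either contains $X_i$ or is
disjoint from it.}
\end{equation}
For the rest of this subsection, $X=(X_0,\dots,X_k)$ is a flag in $N$.

\begin{Lemma}\label{base}
For each $j\le k$ there is $K\preceq N$ containing $X_{\le j}$ such that
$X_i\cap\pcl(KX_{<i})=\emptyset$ for all $i>j$.
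\end{Lemma}

\bp Put $K_k=N$. Given $K_i\supseteq X_{\le i}$ with $i>j$, use
Lemma~\ref{pcl}(1) to choose $K_{i-1}\preceq K_i$ that contains $X_{<i}$ and
omits an element of $X_i$. By $(*)$ it omits all of $X_i$. Take $K=K_j$. Then
$\pcl(KX_{<i})\subseteq K_{i-1}$ for each $i>j$. \ep{base}

\begin{Lemma}\label{add}
For each $w\in N$, $X$ has an anchored extension $Y$ with $w\in\bigcup Y$.
\end{Lemma}

\bp Assume $w\notin\bigcup X$. If $w\notin\pcl(\bigcup X)$, append $\{w\}$ as
a last block. Otherwise, let $i$ be least with $w\in\pcl(X_{\le i})$.

If $i=0$, add $w$ to the base. If $i\ge1$ and $X_i\subseteq\pcl(X_{<i}w)$, add
$w$ to $X_i$. This is allowed because $w\notin\pcl(X_{<i})$, while
$w\in\pcl(X_{\le i})=\pcl(X_{<i}y)$ for every $y\in X_i$. In the remaining
case $X_i\cap\pcl(X_{<i}w)=\emptyset$ by $(*)$. We then add $w$ to the base if
$i=1$, and insert $\{w\}$ as a new block just before $X_i$ if $i>1$. In every
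case the requirements on the blocks after $X_i$ are unchanged, as
$w\in\pcl(X_{\le i})$. \ep{add}

\begin{Definition}
Let $y\in X_i$ with $i\ge1$. We say $X$ {\em settles} $y$ if either
\begin{enumerate}[(a)]
\item some $e\in X_1\cup\dots\cup X_{i-1}$ lies in $\pcl(X_0y)$; or
\item there are no finite $A\supseteq X_0$ and $e$ in $N$ such that
$e\in\pcl(Ay)\setminus\pcl(A)$ and $(Ae,X_1,\dots,X_k)$ is a flag.
\end{enumerate}
\end{Definition}

If $f$ is an elementary map of $\bigcup X$ into any model, then
Fact~\ref{Vaught} transfers counterexamples to (b) in both directions. Hence
$X$ settles $y$ if and only if $f(X)$ settles $f(y)$. In particular, settling
does not depend on the ambient model.

\begin{Lemma}\label{settle}
For each $y\in\bigcup X\setminus X_0$, some extension of $X$ settles $y$.
\end{Lemma}

\bp If (b) holds, take $X$ itself. If $A,e$ witness its failure, then
$(A,\{e\},X_1,\dots,X_k)$ is a flag that extends $X$ and satisfies (a).
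\ep{settle}

Note that this last extension is not anchored.

\subsection{Layered models}

\begin{Definition}
A {\em layered model} is a model $N$ together with a linear preorder
$\trianglelefteq$ such that every non-empty initial segment is closed. The
equivalence classes of $\trianglelefteq$ are the {\em layers}; every initial
segment is a union of layers. An {\em end extension} of $N$ is a layered
$N'\succeq N$ that has $N$, with its preorder, as an initial segment.

For an initial segment $M$ and a finite $G\not\subseteq M$, let $G/M$ be the
sequence $(G\cap M,G_1,\dots,G_k)$, where $G_1,\dots,G_k$ are the non-empty
intersections of $G\setminus M$ with the layers, in increasing order.
\begin{itemize}
\item A non-empty initial segment $M$ is {\em safe in $N$} if for every finite
$F\subseteq N$ and every $y\in F\setminus M$ there is a finite $G\supseteq F$
such that $G/M$ is a flag that settles $y$.
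\item $N$ is {\em rich} if for every flag $X=(X_0,\dots,X_k)$ in $N$ and every
$a\in N$, some elementary map $\bigcup X\to N$ fixes $X_0$ pointwise and sends
$X_1,\dots,X_k$ into layers $L_1,\dots,L_k$ with
$a\triangleleft L_1\triangleleft\dots\triangleleft L_k$.
\end{itemize}
\end{Definition}

The preorder is only scaffolding. It is not part of the language, and
elementary maps need not respect it.

\begin{Lemma}\label{safe}
If $M\preceq N$ is safe in the layered model $N$, then no element of $N$ is
critical over $M$.
\end{Lemma}

\bp Given $y\in N\setminus M$, choose a flag $X=G/M$ that settles $y$. If $e$
witnesses (a), then $e\in\pcl(My)\setminus M$, and $Me$ is contained in the
closed set $\{z:z\triangleleft y\}$. So Definition~\ref{critical}(i) fails.

Suppose (b) holds. For any finite $A$ with $X_0\subseteq A\subseteq M$ and any
$e\in M$, the sequence $(Ae,X_1,\dots,X_k)$ is a flag, because for $i\ge1$ the
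set $AeX_{<i}$ is contained in the closed set $\{z:z\triangleleft X_i\}$. By
(b), $e\notin\pcl(Ay)\setminus\pcl(A)$. So Definition~\ref{critical}(ii) fails
for $C=X_0$. \ep{safe}

\section{The successor step}\label{step}

In this section we assume that the pseudo-minimal types are not dense. Our aim
is the following theorem, which takes the place of both the forcing and the
transfer theorem of \cite{BLS}. The general plan, to extend a countable model
while honoring countably many earlier commitments, goes back to
Keisler~\cite{Keisler}.

\begin{Theorem}\label{extension}
Let $N$ be a countable layered model and $\mathcal M$ a countable set of
proper initial segments, each safe in $N$. Assume that $N$ is rich or that
$\mathcal M=\emptyset$. For each $\epsilon\in\{0,1\}$ there is a countable,
rich, proper end extension $N'$ of $N$ such that:
\begin{enumerate}
\item every $M\in\mathcal M$ is safe in $N'$;
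\item if $\epsilon=0$, then $N$ is safe in $N'$;
\item if $\epsilon=1$, then some element of $N'$ is critical over $N$.
\end{enumerate}
\end{Theorem}

When $\epsilon=1$ the critical element will occupy the lowest new layer. So
only anchored extensions are allowed, and Lemma~\ref{settle} is unavailable.
We obtain (1) from richness instead: we copy a finite approximation of $N'$
into $N$, where $M$ is already safe, and pull back the certificate found
there.

\subsection{The approximations}

Fix a countable model $N'$, and choose $D$ and $x$ in $N'$ as in
Lemma~\ref{failure}. We will embed $N$ into $N'$ and preorder what is left
over. An {\em approximation} is a pair $(X,h)$ such that
\begin{itemize}
\item $X$ is a flag in $N'$ extending $(D,\{x\})$, with $x\in X_1$ if
$\epsilon=1$; and
\item $h:X_0\to N$ is elementary.
\end{itemize}
We say $(Y,h')$ {\em extends} $(X,h)$ if $Y$ extends $X$ and $h'\supseteq h$.
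By Fact~\ref{Vaught}, approximations exist, and every anchored extension of
$X$ is the flag of an approximation extending $(X,h)$. When $\epsilon=0$, the
same is true of every extension of $X$.

We list four kinds of tasks. In each claim, $(X,h)$ is an arbitrary
approximation, with $X=(X_0,\dots,X_k)$.

\medskip\noindent{\bf A. Back and forth}

\begin{Claim}\label{A}
For $w\in N'$ and $a\in N$, there is an extension $(Y,h')$ with
$w\in\bigcup Y$ and $a$ in the range of $h'$.
\end{Claim}

\bp Take $K\preceq N'$ from Lemma~\ref{base} with $j=0$, and choose $b\in K$
such that $h\cup\{(b,a)\}$ is elementary. By the choice of $K$,
$(X_0b,X_1,\dots,X_k)$ is a flag. Now add $w$ by Lemma~\ref{add}. \ep{A}

\noindent{\bf B. Richness}

\begin{Claim}\label{B}
Let $R=(R_0,\dots,R_m)$ be a flag in $N'$ with $R_0\subseteq\bigcup X$. There
is an extension whose flag is $(X_0,\dots,X_k,g(R_1),\dots,g(R_m))$, for some
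elementary map $g$ fixing $R_0$ pointwise.
\end{Claim}

\bp Apply Lemma~\ref{base} to $R$ with $j=0$ to get $K$, and choose an
elementary $f:\bigcup X\to K$ fixing $R_0$ pointwise. Then
$(f(\bigcup X),R_1,\dots,R_m)$ is a flag. Extend $f^{-1}$ to an elementary map
$g$ of this flag into $N'$. Then $(\bigcup X,g(R_1),\dots,g(R_m))$ is a flag,
and hence so is the sequence in the statement. \ep{B}

\noindent{\bf C. Preserving safety}

\begin{Claim}\label{C}
Let $M\in\mathcal M$ and $y\in\bigcup X\setminus h^{-1}(M)$. There are an
extension $(Y,h')$, an elementary map $g\supseteq h'$ of $\bigcup Y$ onto a
set $G\subseteq N$, and an initial segment $J\supseteq M$ of $N$, such that
$g(Y)=G/J$ and $G/M$ is a flag that settles $g(y)$.
\end{Claim}

\bp Choose $a\in N\setminus M$ with $h(X_0)\trianglelefteq a$. Extend $h$ to
an elementary map of $\bigcup X$ into $N$, and apply the richness of $N$ to
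the image of $X$ and to $a$. This gives an elementary $g:\bigcup X\to N$ that
extends $h$ and sends $X_1,\dots,X_k$ into layers
$L_1\triangleleft\dots\triangleleft L_k$ strictly above $a$. Put
$J=\{z\in N:z\triangleleft L_1\}$. Then $J$ contains $M$ and $g(X_0)$, and
$g(y)\notin M$.

As $M$ is safe in $N$, there is a finite $G\supseteq g(\bigcup X)$ such that
$G/M$ is a flag that settles $g(y)$. The sequence $G/J$ arises from $G/M$ by
merging the blocks below $L_1$ into the base, so it is a flag. Its first block
after the base is $G\cap L_1$, so it is an anchored extension of $g(X)$.
Extend $g$ to an elementary map from a subset of $N'$ onto $G$. Let
$Y=g^{-1}(G/J)$ and let $h'$ be the restriction of $g$ to $Y_0$. \ep{C}

\noindent{\bf D. Coding $\epsilon$}

\begin{Claim}\label{D}
If $\epsilon=0$ and $y\in\bigcup X\setminus X_0$, there is an extension whose
flag settles $y$. If $\epsilon=1$, there is an extension whose base is $Ae$,
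where $A\supseteq X_0$ and $e\in\pcl(Ax)\setminus\pcl(A)$.
\end{Claim}

\bp The first statement is Lemma~\ref{settle}. For the second, take $K$ from
Lemma~\ref{base} with $j=1$. Since $x\in X_1$, Lemma~\ref{failure} applies to
$C=X_0$ and yields $A$ and $e$ inside $K$. As $x\notin\pcl(Ae)$, $(*)$ shows
that $X_1\cap\pcl(Ae)=\emptyset$. For $i>1$ we have
$X_i\cap\pcl(AeX_{<i})=\emptyset$ by the choice of $K$. So
$(Ae,X_1,\dots,X_k)$ is a flag, and it is an anchored extension of $X$. \ep{D}

\subsection{Proof of Theorem~\ref{extension}}

There are countably many tasks: one for each pair $(w,a)$ in A, each flag $R$
in B, and each pair $(M,y)\in\mathcal M\times N'$ in C; and in D, one for each
$y\in N'$ if $\epsilon=0$, and a single one if $\epsilon=1$. List them in an
$\omega$-sequence so that each occurs infinitely often. Build an increasing
sequence of approximations by carrying out the tasks in turn, doing nothing
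when the hypothesis of the relevant claim is not met.

By A, every finite subset of $N'$ is contained in $\bigcup X$ from some stage
on, and the union of the maps $h$ is an elementary map onto $N$. Its inverse
is an elementary embedding of $N$ into $N'$. Identify $N$ with its image, so
that $N\preceq N'$ and each $h$ is the identity. An element of a later block
never moves into the base, so $X_0=N\cap\bigcup X$ at every stage. In
particular $x\notin N$.

Extend $\trianglelefteq$ to $N'$ by placing $N'\setminus N$ strictly above
$N$, and comparing two elements of $N'\setminus N$ by the indices of their
blocks at any stage where both appear. The outcome does not depend on the
stage. This defines a linear preorder, and $(\bigcup X)/N=X$ at every stage.

\smallskip
{\em $N'$ is layered.} Non-empty initial segments of $N$ remain closed in
$N'$. Let $J\supseteq N$ be an initial segment, $B\subseteq J$ finite, and
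$y\notin J$. At a late stage $y\in X_i$ for some $i\ge1$, and
$B\subseteq X_{<i}$. Hence $y\notin\pcl(B)$.

\smallskip
{\em $N'$ is rich.} Given a flag $R$ and $a\in N'$, use the map $g$ produced
by Claim~\ref{B} at a stage where $R_0a\subseteq\bigcup X$.

\smallskip
{\em Clause (1).} Let $M\in\mathcal M$, let $F\subseteq N'$ be finite, and let
$y\in F\setminus M$. Take $Y,g,G,J$ produced by Claim~\ref{C} for $(M,y)$ at a
stage where $F\subseteq\bigcup X$. The map $g$ is the identity on
$Y_0\subseteq J$, and it sends the later blocks of $Y$ into increasing layers
outside $J$. So on $\bigcup Y$ it preserves and reflects both
$\trianglelefteq$ and membership in $M$. It therefore carries $(\bigcup Y)/M$
to $G/M$. As $g$ is elementary, $(\bigcup Y)/M$ is a flag that settles $y$.

\smallskip
{\em Clause (2).} Let $\epsilon=0$, let $F\subseteq N'$ be finite, and let
$y\in F\setminus N$. At some stage where $F\subseteq\bigcup X$, Claim~\ref{D}
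produces a flag $Y=(\bigcup Y)/N$ that settles $y$.

\smallskip
{\em Clause (3).} Let $\epsilon=1$. We check that $x$ is critical over $N$.
Suppose $e\in\pcl(Nx)\setminus N$. At a late stage, $e\in\pcl(X_0x)$ and
$e\in X_i$ for some $i\ge1$. Since $x\in X_1$, we have $e\in\pcl(X_{\le1})$,
so $i=1$. Therefore $x\in\pcl(X_0e)\subseteq\pcl(Ne)$, which proves (i). For
(ii), given a finite $C\subseteq N$, use the $A$ and $e$ produced by
Claim~\ref{D} at a stage where $C\subseteq X_0$. \ep{extension}

\section{Proof of Theorem~\ref{big}}\label{final}

Fix $S\subseteq\omega_1$. We build a continuous chain
$\langle N_\alpha:\alpha\le\omega_1\rangle$ of rich layered models under
proper end extension, with $N_\alpha$ countable for $\alpha<\omega_1$, such
that
\begin{center}
$N_\beta$ is safe in $N_\alpha$ whenever $\beta<\alpha$ and $\beta\notin S$.
\end{center}
To get $N_0$, apply Theorem~\ref{extension}, with $\mathcal M=\emptyset$, to a
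countable model having just one layer. To get $N_{\alpha+1}$, apply it to
$N_\alpha$ and $\mathcal M=\{N_\beta:\beta<\alpha,\ \beta\notin S\}$, taking
$\epsilon=1$ exactly when $\alpha\in S$. At limits take unions. A union is
layered because $\pcl$ has finite character. It inherits richness and safety
because each instance of these properties concerns a finite set, and a witness
in an earlier model remains a witness in any end extension.

Write $N^S_\alpha$ for $N_\alpha$ and $N^S$ for $N_{\omega_1}$. Then $N^S$ is
an atomic model of size $\aleph_1$. To see that it is full, suppose
$\phi(v,\abar)$ is not pseudo-algebraic. By Lemma~\ref{pcl}(2) it has a
solution $b\notin\pcl(\abar)$, so $(\abar,\{b\})$ is a flag. By richness,
$\phi(v,\abar)$ has solutions above any given element, hence outside every
$N^S_\alpha$ with $\alpha<\omega_1$. So it has $\aleph_1$ solutions.

By Theorem~\ref{extension}(3) and Lemma~\ref{safe}, for every
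$\alpha<\omega_1$,
$$\alpha\in S\quad\Longleftrightarrow\quad
\hbox{some element of $N^S$ is critical over $N^S_\alpha$.}$$
The right side makes no reference to the preorder. If $f:N^S\to N^{S'}$ is an
isomorphism of models of $T$, then $f(N^S_\alpha)=N^{S'}_\alpha$ for all
$\alpha$ in a club, and so $S$ and $S'$ agree on that club.

Finally, by Ulam's theorem (see \cite{Jech}), fix pairwise disjoint stationary
sets $S_i\subseteq\omega_1$ for $i<\omega_1$. For $U\subseteq\omega_1$ put
$S(U)=\bigcup_{i\in U}S_i$. If $U\ne U'$, then $S(U)$ and $S(U')$ differ on a
stationary set. Hence the $2^{\aleph_1}$ full atomic models $N^{S(U)}$ are
pairwise non-isomorphic. \ep{big}

\end{document}
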